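\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{notedef*}{Notation and definitions}

\newcommand{\sq}[1]{\langle #1 \rangle}
\newcommand{\setof}[2]{\{\,#1\,:\,#2\,\}}
\newcommand{\setmin}{\smallsetminus}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Cfin}{\ensuremath{\mathrm{C}(\infty,{<}\aleph_0)}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Sym}{Sym}
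\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\title{Choice for families of finite sets and the possible theories of
the Dedekind-finite integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta^*$ be the ring of differences of Dedekind-finite cardinals.
If every family of nonempty finite sets has a choice function, then
$\Delta^*$ has the first-order theory of a Boolean power $\ZZ[B]$ of the
integers. We prove that there is no further restriction: for every
nontrivial Boolean algebra $B$ there is a model of ZF, with the Boolean
prime ideal theorem and an infinite Dedekind-finite set of reals, in which
$\Delta^*$ is elementarily equivalent to $\ZZ[B]$. This determines all the
first-order laws of $\Delta^*$ that follow from choice for finite sets.
When $B$ has two elements, the Dedekind-finite cardinals of the model
form a proper ultrapower of $\omega$. The models are symmetric extensions
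obtained by repeatedly adding generic closure operators, and no large
cardinals are used. An example shows that partial choice for families of
finite sets is too weak to replace choice in the classification.
\end{abstract}

\section{Introduction}\label{intro}

Let $\Delta$ be the semiring of Dedekind-finite cardinals, that is,
cardinals of sets into which $\omega$ does not inject. Addition in $\Delta$
is cancellative, so $\Delta$ embeds in its ring of differences $\Delta^*$,
the \emph{Dedekind-finite integers}. (These may be proper classes, in which
case satisfaction is understood one sentence at a time.) Let \Cfin\ say
that every family of nonempty finite sets has a choice function, and let
BPI be the Boolean prime ideal theorem, which implies it. These are Forms
62 and 14 of Howard and Rubin \cite{HR98}. For a Boolean algebra $B$, let
$\ZZ[B]$ be the ring of formal sums $\sum n_ie_i$, where $n_i\in\ZZ$ and
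the $e_i$ form a finite partition of unity in $B$. Under choice this is the
ring of continuous integer-valued functions on the Stone space of $B$.

Assuming \Cfin, Ellentuck determined the universal laws of $\Delta$
\cite{El65} and went on to study the full first-order theory of $\Delta^*$
\cite{El68}. That theory is the theory of $\ZZ[B]$, where $B$ is the
Boolean algebra of idempotents of $\Delta^*$; a proof is included below.
What remains is to find out which algebras occur. The main result of this
paper is that, up to elementary equivalence, \emph{all nontrivial Boolean
algebras occur}, even in models of BPI with an infinite Dedekind-finite set
of reals. Consequently a sentence about $\Delta^*$, of any quantifier
complexity, is provable from \Cfin\ exactly when it provably holds in all
Boolean powers of $\ZZ$.

The closest earlier result is due to Sageev \cite{Sa81}. Starting from an
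inaccessible cardinal, he built a model in which $\Delta$ is a nonstandard
model of arithmetic, and thereby answered a question of Tarski. This is the
case in which $B$ has two elements. Our theorem gives that case from the
consistency of ZF alone, with BPI added.

The models are symmetric extensions; Jech \cite{Jech73} has the background.
The difficulty is to control \emph{every} Dedekind-finite set, including
those created by the construction. Hall and Shelah \cite{HS13} met a
related difficulty when they separated partial choice from choice for
countable families of $n$-element sets. They overcame it with an ideal of
infinite supports that captures an infinite part of each relevant family.
We use infinite supports in the same spirit, to make all unwanted sets
Dedekind-infinite. The group acting on these supports is taken from Howard
and Rubin \cite{HR96}. The derivation of BPI from partition theorems
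follows the method of Halpern and L\'evy \cite{HLe71} and Pincus
\cite{Pi76} (see also Blass \cite{Bl86}); here it requires the Ramsey
theorem of Hubi\v cka and Ne\v set\v ril \cite{HN19}. Counting by means of
finite closed subsets goes back to Nerode's work on isols \cite{Ne61} and
to Ellentuck.

The main result, Theorem~\ref{theorem:main}, and its corollaries occupy
Section~\ref{main}. Section~\ref{partial} shows that partial choice
principles of the kind studied in \cite{HS13} do not confine $\Delta^*$ to
the same list of theories.

\section{The main theorem}\label{main}

Write $\Fin(X)$ for the set of finite subsets of $X$. A \emph{cone} is a
set of the form $\setof{S\in\Fin(X)}{T\subseteq S}$ with $T\in\Fin(X)$. A
\emph{club} is a subset of $\Fin(X)$ that is closed under binary
intersections and meets every cone. A set is \emph{null} for a filter if
its complement is in the filter, and \emph{positive} otherwise.

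\begin{theorem}\label{theorem:main}
Let $V$ be a model of ZFC and let $B\in V$ be a Boolean algebra with
$0\ne1$. There is a symmetric extension $\NN$ of $V$ satisfying ZF $+$ BPI
in which there are an infinite Dedekind-finite set $X$ of reals and a
filter $\cF$ on $\Fin(X)$ with the following properties.
\begin{enumerate}
\item[(1)] $\Delta^*\cong\ZZ^{\Fin(X)}/\cF$. Under this isomorphism,
$\Delta$ consists of the nonnegative constants and the classes of functions
tending to $+\infty$ along $\cF$.
\item[(2)] $\Pow(\Fin(X))/\cF\equiv B$, and $\Delta^*\equiv\ZZ[B]$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with two lemmas in the tradition of \cite{Ne61,El65,El68}, for
which no novelty is claimed. For $w\colon\Fin(X)\to\omega$ put
\[
X_w=\setof{(T,k)}{T\in\Fin(X),\ k<w(T)},\qquad
w^*(S)=\sum_{T\subseteq S}w(T).
\]

\begin{lemma}\label{lemma:count}
Assume \Cfin, and let $X$ be Dedekind-finite. The clubs generate a proper
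filter on $\Fin(X)$. There is a ring homomorphism
$\Phi_X\colon\ZZ^{\Fin(X)}\to\Delta^*$ with $\Phi_X(w^*)=|X_w|$, and
$\Phi_X(f)=0$ if and only if $f$ vanishes on a club.
\end{lemma}

\begin{proof}
A countable union of finite sets is countable, so $\Fin(X)$ and each $X_w$
are Dedekind-finite. Thus every increasing sequence in $\Fin(X)$ is
eventually constant. Each finite set has a least superset in a given club,
and alternating between two clubs shows that their intersection is a club.

By \Cfin, any set with a map to $\Fin(X)$ whose fibre over $T$ has $w(T)$
elements is equinumerous with $X_w$. By M\"obius inversion, the additive
map $w\mapsto w^*$ is injective and every $f$ has the form $w^*-v^*$. So
$\Phi_X(w^*-v^*)=|X_w|-|X_v|$ defines an additive map. Sending
$((T,k),(T',k'))$ to $T\cup T'$ shows that $|X_w\times X_v|=|X_u|$ with
$u^*=w^*v^*$. Hence $\Phi_X$ is a ring homomorphism.

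Suppose $w^*=v^*$ on a club $\cC$. Map $X_w$ and $X_v$ into $\cC$ by
sending $(T,k)$ to the least member of $\cC$ containing $T$. By induction
on $S\in\cC$, the two fibres over $S$ have the same size, so $|X_w|=|X_v|$.
Conversely, given a bijection $X_w\to X_v$, consider the sets $S$ for which
it matches the elements of $X_w$ having $T\subseteq S$ with those of $X_v$.
These sets are closed under intersection, and they meet every cone because
closing off stops after finitely many steps. On this club $w^*=v^*$.
\end{proof}

\begin{lemma}\label{lemma:fv}
For each sentence $\sigma$ about rings there is a sentence $\sigma'$ about
Boolean algebras, depending only on $\sigma$ and on the truth values in
$\ZZ$ of finitely many sentences, such that $\ZZ[A]\models\sigma$ if and
only if $A\models\sigma'$. Under \Cfin, also $\Delta^*\models\sigma$ if and
only if the algebra of idempotents of $\Delta^*$ satisfies $\sigma'$.
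\end{lemma}

\begin{proof}
We use the Boolean-valued form of the Feferman--Vaught theorem
\cite{FV59,Vo76}, whose proof needs no choice. Suppose that formulas with
parameters from a structure have values $\|\varphi\|$ in a Boolean algebra
$A$, and that:
\begin{itemize}
\setlength{\itemsep}{0ex}
\item the values respect the connectives and the equality axioms;
\item an atomic formula is true exactly when its value is $1$;
\item $\|\exists x\,\varphi\|$ is the greatest of the values
$\|\varphi(a)\|$;
\item for all $a,a'$ and $e\in A$ there is $b$ with $e\le\|b=a\|$ and
$1-e\le\|b=a'\|$.
\end{itemize}
Then each sentence $\sigma$ is equivalent to a statement in $A$ about the
values of finitely many sentences, and the statement and the sentences
depend only on $\sigma$.

The ring $\ZZ[A]$ has such values, computed piece by piece. For $\Delta^*$,
note that $\Phi_X(f)=\Phi_{X'}(S\mapsto f(S\cap X))$ when $X\subseteq X'$,
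and that any finitely many elements lie in the range of one $\Phi_X$. Let
$\|\varphi(\Phi_X(\bar f))\|$ be the image under $\Phi_X$ of the
characteristic function of $\setof{S}{\ZZ\models\varphi(\bar f(S))}$. By
Lemma~\ref{lemma:count} this is a well-defined idempotent and the first two
conditions hold. For the third, choose witnesses using a well-ordering of
$\ZZ$. For the fourth, take $b=ea+(1-e)a'$. In both rings a sentence has
value $1$ or $0$ according to its truth in $\ZZ$.
\end{proof}

We shall build a model in which $\Phi_X$ is onto and the club filter is
under control. Until further notice we work in $V$.

\begin{notedef*}
Let $\Omega=\QQ^\omega$, ordered lexicographically and topologized as a
product of discrete spaces. For $t\in\QQ^m$, let $[t]$ be the set of
sequences extending $t$. A compact set meets only finitely many $[t]$ for
each $m$. Write $C<C'$ if every point of $C$ precedes every point of $C'$.
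For $m\ge1$, let $\Lambda^m$ be the group of order automorphisms of
$\QQ^m$, acting on $\Omega$ by changing only the first $m$ coordinates.
These groups increase with $m$; let $\Lambda$ be their union.

Maps in $\Lambda$ can be \emph{glued}. If $C_1,\dots,C_k$ are disjoint
compact sets, $\lambda_l\in\Lambda$, and $\bigcup_l\lambda_l\res C_l$ is
strictly increasing, then this union extends to an element of $\Lambda$.
Indeed, for large $m$ it is given by a finite increasing partial map of the
countable dense order $\QQ^m$.
\end{notedef*}

Fix a family of compact subsets of $\Omega$, called \emph{admissible},
such that
\begin{enumerate}
\setlength{\itemsep}{0ex}
\item[($*$1)] it has a nonempty member and is closed under the action of
$\Lambda$, under finite unions, intersections and differences, and under
intersection with any $[t]$;
\item[($*$2)] if $K$ and $C$ are admissible, $\emptyset\ne C\subseteq[t]$
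and $K\cap[t]=\emptyset$, then there are $\lambda_k\in\Lambda$, fixing $K$
pointwise, such that $\lambda_0C<\lambda_1C<\cdots$ and
$\bigcup_k\lambda_kC$ is contained in an admissible set.
\end{enumerate}
Lemma~\ref{lemma:admissible} supplies such a family.

\medskip\noindent\textit{The forcing.}
By recursion on $n<\omega$ we define a set $I_n$ of indices, a group
$\Gamma_n$ acting on it, a forcing $\PP_n$ with symmetric extension
$\NN_n$, and a name $\dot\cF_n$ for a filter on $\Fin(X)$. Here
$I_0=\emptyset$ and $I_{n+1}=I_n\cup(J_n\times\Omega)$, where $J_n$ is the
set of rules of stage $n$ defined in clause 5 below. Clauses 1--4 also
apply to $n=\omega$, with $I_\omega=\bigcup_nI_n$.

\begin{enumerate}
\item For $c\subseteq I_n$ put $c[j]=\setof{z}{(j,z)\in c}$, and say that
$j$ \emph{occurs} in $c$ if $c[j]\ne\emptyset$. Call $c$ \emph{small} if
every $c[j]$ is admissible, only finitely many rules occur in $c$, and $c$
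contains the base $b_j$ of each rule $j$ that occurs in it.

\item $\Gamma_n^m$ consists of the permutations $\gamma$ of $I_n$ such
that, for each $k<n$, we have $\gamma\res I_k\in\Gamma_k^m$ and
$\gamma(j,z)=(\gamma j,\lambda_jz)$ for $j\in J_k$, with arbitrary
\emph{components} $\lambda_j\in\Lambda^m$. Put
$\Gamma_n=\bigcup_m\Gamma_n^m$. A \emph{pair} $(c,S)$ consists of a small
set $c$ and a finite $S\subseteq\omega$. Its pointwise stabilizer in
$\Sym(\omega)\times\Gamma_n$ is $\fix(c,S)$.

\item A condition $p\in\PP_n$ assigns a string $p(x)\in2^{<\omega}$ to each
$x\in\omega$ and a family $p(i)\subseteq\Fin(\omega)$ to each $i\in I_n$.
Each $p(i)$ contains $\emptyset$ and is closed under intersection. The
condition must \emph{live on} some pair $(c,F)$: the strings outside $F$
are empty, $p(i)\subseteq\Pow(F)$ for all $i$, and $p(i)=\{\emptyset\}$ for
$i\notin c$. The restriction $p\res(c,S)$ keeps the strings on $S$ and the
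families $p(i)\cap\Pow(S)$ for $i\in c$, and is trivial elsewhere. Say that
$S$ is \emph{$c$-closed in $p$} if $S\in p(i)$ for all $i\in c$. For every
$i=(j,z)$ with $j\in J_k$, and every nonempty $S\in p(i)$, we require:
\begin{enumerate}
\item[(a)] $S$ is $b_j$-closed in $p$;
\item[(b)] $p\res(b_j,S)$ forces $\dot S\in\dot R_j(\dot T)$ in $\PP_k$,
where $T$ is the union of the members of $p(i)$ properly contained in $S$.
\end{enumerate}
Put $q\le p$ if each $q(x)$ extends $p(x)$, and
$q(i)\cap\Pow(S)=p(i)\cap\Pow(S)$ whenever $S\in p(i)$. Call $p$ \emph{full
on} $(c,S)$ if it lives on $(c,S)$ and $S$ is $c$-closed in $p$.

\item The group $\Sym(\omega)\times\Gamma_n$ acts on $\PP_n$ by moving
points and indices. The subgroups $\fix(c,S)$ generate a normal filter, and
$\NN_n$ is the resulting symmetric extension. A hereditarily symmetric name
fixed by $\fix(c,S)$ is \emph{supported} by $(c,S)$, and so is its value. A
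name supported by $(\emptyset,\emptyset)$ is \emph{invariant}. The strings
give Cohen reals $r_x$. Let $X=\setof{r_x}{x\in\omega}$, and let $\dot S$
be the canonical name for $\setof{r_x}{x\in S}$; in the generic extension
we identify this set with $S$. For small $c$, let $\Cl(c)$ be the value of
$\setof{(\dot S,p)}{S\text{ is $c$-closed in }p}$.

\item A \emph{rule of stage $n$} is a triple $j=(n,b_j,\dot R_j)$. Its
\emph{base} $b_j$ is a small subset of $I_n$, and $\dot R_j$ is a
$\PP_n$-name supported by $(b_j,\emptyset)$ whose entries have the form
$(\sq{\dot T,\dot S},p)$. Every section
$R_j(T)=\setof{S}{(T,S)\in R_j}$, $T\in\Fin(X)$, must be forced to belong
to $\dot\cF_n$. Put $\gamma j=(n,\gamma b_j,\gamma\dot R_j)$.
\end{enumerate}

The name $\dot\cF_n$ will be invariant, so $\gamma j$ is a rule. Note that
$\gamma j=j$ whenever $\gamma$ fixes $b_j$ pointwise. Moreover $\cF_n$ will
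be a proper filter containing the cones and the sets $\Cl(c)$,
$c\subseteq I_n$. To define it we need three lemmas about $\PP_n$. Their
proofs use only the filters of stages below $n$.

\begin{lemma}\label{lemma:basic}
Let $n\le\omega$.
\begin{enumerate}
\item[(1)] Conditions $p,q\in\PP_n$ are compatible if and only if their
strings at each point are comparable and $T\cap T'\in p(i)\cap q(i)$
whenever $T\in p(i)$ and $T'\in q(i)$. If pairwise compatible conditions
live on one pair and have strings of bounded length, their coordinatewise
union is a common extension.
\item[(2)] Let $p$ live on $(c,F)$ and $q$ on $(c',F')$, with comparable
strings. Suppose that $S=F\cap F'$ is $(c\cap c')$-closed in both, and that
$p(i)\cap\Pow(S)=q(i)\cap\Pow(S)$ for $i\in c\cap c'$. Then $p$ and $q$ are
compatible.
\item[(3)] For pairs $(c,S)\subseteq(d,F)$ there is $g\in\fix(c,S)$ with
$gd\cap d=c$ and $gF\cap F=S$.
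\item[(4)] If $S$ is $c$-closed in $p$, and $p$ forces a statement about
names supported by $(c,S)$, then $p\res(c,S)$ forces it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A common extension contains $T\cap T'$, so the criterion is necessary.
If it holds pairwise, the families of the union $r$ are closed under
intersection, and $r(i)$ agrees with $p(i)$ below each $S\in p(i)$. Clause
(a) is inherited. Clause (b) follows by induction on the stage, since
$r\res(b_j,S)\le p\res(b_j,S)$.

(2) For $i\notin c\cap c'$ one of the two families is trivial. For
$i\in c\cap c'$, use $T\cap T'=(T\cap S)\cap(T'\cap S)$.

(3) The permutation of $\omega$ is easy to find. Choose the components of
$\gamma\in\Gamma_n$ stage by stage. If $j$ occurs in $d$, the sets $c[j]$
and $d[j]\setmin c[j]$ are compact and disjoint, so for large $m$ they have
disjoint finite projections to $\QQ^m$. Choose $\lambda_j$ fixing the first
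pointwise and moving the second off $d[\gamma j]$. Let all other components
be trivial.

(4) Let $q\le p\res(c,S)$. Take $(d,F)\supseteq(c,S)$ on which both $p$ and
$q$ live, and $g$ as in (3). By (2), $gq$ is compatible with $p$. So $gq$
does not force the negation of the statement, and neither does $q$.
\end{proof}

By (1), $\PP_k$ is a complete subforcing of $\PP_n$ for $k\le n$, and
$\NN_k\subseteq\NN_n$. Also $\PP_\omega=\bigcup_n\PP_n$.

\begin{lemma}\label{lemma:dense}
Let $p\in\PP_{n+1}$ live on $(c,F)$, and suppose its projection to $\PP_n$
forces that $\dot\cA\in\NN_n$ is $\cF_n$-positive. There are $q\le p$ and
$S\supsetneq F$ such that $S$ is $c$-closed in $q$, $q$ forces
$\dot S\in\dot\cA$, and $q(i)=p(i)\cup\{S\}$ for all $i\in c\setmin I_n$.
\end{lemma}

\begin{proof}
Intersect $\Cl(c\cap I_n)$, a cone strictly above $F$, and the finitely
many sets $R_j(T)$ with $T\subseteq F$ and $j\in J_n$ occurring in $c$. The
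result is in $\cF_n$, so it meets $\cA$. Take $r\in\PP_n$, below the
projection of $p$, that forces a particular $\dot S$ into both and in which
$S$ is $(c\cap I_n)$-closed. Let $q$ agree with $r$ on $\omega\cup I_n$, be
as stated on $c\setmin I_n$, and be trivial elsewhere. Clause (a) is clear,
and (b) holds for the new set $S$ by Lemma~\ref{lemma:basic}(4).
\end{proof}

Taking $\cA=\Fin(X)$ and restricting, we see that a condition living on
$(c,F)$ has an extension that is full on some $(c,S)$. In particular each
$\Cl(c)$ is a club.

\begin{lemma}\label{lemma:ultra}
Let $n\le\omega$, let $p^*\in\PP_n$ be full on $(c,S)$, and suppose $p^*$
forces that a name supported by $(c,S)$ denotes a nontrivial Boolean
algebra. Then $p^*$ forces some name supported by $(c,S)$ to denote an
ultrafilter on that algebra.
\end{lemma}

The proof is postponed until after Lemma~\ref{lemma:ramsey}. The lemma
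shows that each $\NN_n$ satisfies BPI. Applied to quotient algebras, it
also shows that an invariant name for a proper filter can be enlarged to an
invariant name for an ultrafilter.

\medskip\noindent\textit{The filters.}
The construction has two parameters, which will be chosen to suit $B$. They
are a set $\Theta\subseteq\omega$ in $V$ and an invariant $\PP_0$-name for
a filter $D$ on $\omega$ containing the cofinite sets. We allow $D$ to be
improper if $\Theta\ne\emptyset$. Fix $\nu\colon\omega\to\omega$ taking
every value infinitely often, and put
$E_A=\setof{S\in\Fin(X)}{\nu(|S|)\in A}$ and $E_a=E_{\{a\}}$.

In $\NN_n$, let $\cD_n$ be the filter generated by the cones, the sets
$\Cl(c)$ for $c\subseteq I_n$, and the sets $E_A$ for $A\in D$. For each
$a\in\Theta$ choose an invariant name for an ultrafilter $\cU_{n,a}$ of
$\NN_n$ containing the cones, the same sets $\Cl(c)$, the set $E_a$, and,
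if $n>0$, all members of $\cU_{n-1,a}$. These sets have the finite
intersection property: for $n=0$ because $E_a$ meets every cone, and for
$n>0$ by Lemma~\ref{lemma:dense}. Put
\[
\cF_n=\cD_n\cap\bigcap_{a\in\Theta}\cU_{n,a}.
\]
Lemma~\ref{lemma:dense}, applied to the sets $\cA\cap E_A$, shows that a
$\cD_n$-positive set $\cA\in\NN_n$ remains $\cD_{n+1}$-positive. Since
$\cD_0$ is proper when $D$ is, every $\cF_n$ is proper. This completes the
recursion.

Let $G$ be $\PP_\omega$-generic over $V$, and let $\NN=\NN_\omega$. Let
$\cD$, $\cU_a$ and $\cF$ be the unions over $n$ of the corresponding
filters. They belong to $\NN$, and $\cF\cap\NN_n=\cF_n$.

\begin{lemma}\label{lemma:clubs}
The following hold in $\NN$.
\begin{enumerate}
\item[(1)] Every subset of $\Fin(X)^2$ belongs to some $\NN_n$ with
$n<\omega$, and every subset of $\omega$ belongs to $\NN_0$. Hence the
$\cU_a$ are ultrafilters and $\cF=\cD\cap\bigcap_a\cU_a$.
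\item[(2)] If $\sq{\cA_T:T\in\Fin(X)}$ is a family of members of $\cF$,
there is a club $\cC\in\cF$ such that each $S\in\cC$ other than the least
belongs to $\cA_T$, where $T$ is the union of the members of $\cC$ properly
contained in $S$.
\item[(3)] $X$ is infinite and Dedekind-finite, and $\cF$ is the club
filter.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\dot R$ be supported by $(c,S_0)$, with $c\subseteq I_n$. By
density and Lemma~\ref{lemma:basic}(4), each true statement
$\sq{\dot T,\dot S}\in\dot R$ is forced by a member of $G\cap\PP_n$. So the
entries $(\sq{\dot T,\dot S},p)$ with $p\in\PP_n$ forcing that statement
form a $\PP_n$-name for $R$ supported by $(c,S_0)$. For a subset of
$\omega$ with the same support, take $p\in G$ full on some
$(c,S)\supseteq(c,S_0)$. Each membership question is decided by a condition
in $G$ differing from $p$ only in the strings on $S$. This gives a
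$\PP_0$-name supported by $(\emptyset,S)$.

(2) The relation $R=\setof{(T,S)}{S\in\cA_T}$ has a $\PP_n$-name $\dot R$
supported by some $(b,S_0)$. Let $\dot s$ name an enumeration of the reals
in $S_0$. The names $\sq{\pi\dot s,\pi\dot R}$, for $\pi\in\Sym(\omega)$,
make up a name, supported by $(b,\emptyset)$, for a function $s\mapsto R^s$
on injective $|S_0|$-tuples from $X$. Let $R'(T)$ be the intersection of
those sets $R^s(T')$ that belong to $\cF_n$, where $s$ ranges over the
tuples from $T$ and $T'$ over the subsets of $T$. This is a finite
intersection, so the canonical name for $R'$ gives a rule $j$ with base
$b$. Take a small $c$ in which $j$ occurs, take $i=(j,z)\in c$, and let
$\cC_i=\bigcup_{p\in G}p(i)$. Then $\cC=\setof{S\in\cC_i}{S_0\subseteq S}$
is a club in $\cF$, since $\cC_i\supseteq\Cl(c)$. For $S$ and $T$ as in the
statement, the union of the members of $\cC_i$ properly contained in $S$
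includes $S_0$ and $T$. So clause (b) gives $S\in R(T)=\cA_T$.

(3) We claim that if $S\in\Cl(c)$, then any $T\in\Fin(X)$ supported by
$(c,S)$ is contained in $S$. Let $p\in G$, with $S$ $c$-closed in $p$,
force $\dot y=\dot T$, where $(c,S)$ supports $\dot y$. If
$T\not\subseteq S$, parts (2) and (3) of Lemma~\ref{lemma:basic} give
$g\in\fix(c,S)$ with $gT\ne T$ and $gp$ compatible with $p$. This is
impossible, because the reals $r_x$ are distinct.

It follows that a sequence in $X$ supported by $(c,S)$, with $S\in\Cl(c)$,
has its range inside $S$. So $X$ is Dedekind-finite. If a club is supported
by $(c,S_0)$ and $S_0\subseteq S\in\Cl(c)$, then its least member above $S$
is supported by $(c,S)$ and therefore equals $S$. So every club is in
$\cF$. Conversely, for $\cA\in\cF$ apply (2) with $\cA_T=\cA$. The members
of $\cC$ above any non-least member form a club inside $\cA$.
\end{proof}

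We next show that $\NN$ has no Dedekind-finite sets other than the $X_w$.
This is the purpose of the infinite supports.

\begin{lemma}\label{lemma:reduce}
Let $Y\in\NN$ be Dedekind-finite in $\NN$ and supported by $(c,S_0)$. Then
each $y\in Y$ is supported by $(c,S)$ for some $S$.
\end{lemma}

\begin{proof}
Suppose $y$ has a name $\dot y$ supported by $(d,S)$, where
$d\supsetneq c$ and $S\supseteq S_0$. Choose $j$ of highest stage with
$d[j]\ne c[j]$. For large $m$, the set $d[j]\setmin c[j]$ is the union of
finitely many nonempty pieces $d[j]\cap[t]$ with $t\in\QQ^m$. Let $C$ be
one piece, and put $K=d[j]\setmin C$ and $d'=d\setmin(\{j\}\times C)$. By
the choice of $j$, the set $d'$ is small. Finitely many such removals lead
from $d$ to $c$, so it suffices to show that $y$ is supported by some
$(d',S')$.

Enlarging $S$, take $p\in G$ full on $(d,S)$ and forcing that $\dot y$
belongs to the Dedekind-finite set $\dot Y$. In this proof $\lambda$,
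$\lambda'$ and $\mu$ denote elements of $\Lambda$ fixing $K$ pointwise. We
regard each as the element of $\Gamma_\omega$ with that component at $j$
and all other components trivial. By induction on the stage, such an
element fixes $d'$ pointwise. Call $p'$ a \emph{variant} if it comes from
$p$ by lengthening the strings on $S$. Call it \emph{good} if
$\lambda p'\cup\mu p'$ forces $\lambda\dot y=\mu\dot y$ whenever
$\lambda C<\mu C$.

Every variant $p_1$ extends to a good one. To see this, take
$\lambda_0,\lambda_1,\dots$ as in ($*$2), with $\bigcup_k\lambda_kC$ inside
an admissible set $L$, and put $e=d'\cup(\{j\}\times L)$. The conditions
$\lambda_kp_1$ are pairwise compatible and live on $(e,S)$, so their union
is a condition. It forces that $\sq{\lambda_k\dot y:k\in\omega}$, a
sequence supported by $(e,S)$, takes its values in $\dot Y$. Some extension
therefore forces $\lambda_k\dot y=\lambda_l\dot y$ for some $k<l$. Its
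restriction to $(\lambda_kd\cup\lambda_ld,S)$ forces the same, and has the
form $\lambda_kp'\cup\lambda_lp'$ for a variant $p'\le p_1$. All the images
of $C$ lie in the same cut of $K$. So if $\lambda C<\mu C$, gluing gives a
map fixing $K$ that carries $\lambda_k\res C$ and $\lambda_l\res C$ to
$\lambda\res C$ and $\mu\res C$. Applying it shows that $p'$ is good.

By genericity there is a good $p'\in G$. Suppose
$\lambda p',\lambda'p'\in G$. Given $r\le p'$ living on a pair
$(e',F)\supseteq(d,S)$, we can choose $\mu$ so that $\mu C$ lies above both
$\lambda C$ and $\lambda'C$ and misses $e'[j]$. Then $\mu p'$ is compatible
with $r$, by Lemma~\ref{lemma:basic}(2). Hence $G$ contains some $\mu p'$
with $\mu C$ above both sets, and
$(\lambda\dot y)^G=(\mu\dot y)^G=(\lambda'\dot y)^G$.

Each $g\in\fix(d',S)$ fixes $j$, because $b_j\subseteq d'$, and so agrees
on $(d,S)$ with some $\lambda$. Thus the name
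$\setof{(g\dot y,gp')}{g\in\fix(d',S)}$ has value $\{y\}$. It follows that
$(d',S)$ supports $y$.
\end{proof}

\begin{lemma}\label{lemma:onto}
In $\NN$, every Dedekind-finite set is equinumerous with some $X_w$.
\end{lemma}

\begin{proof}
We first show that if $S_1,S_2\in\Cl(c)$ and both $(c,S_1)$ and $(c,S_2)$
support $y$, then so does $(c,S_1\cap S_2)$. Take names $\dot y_1,\dot y_2$
with these supports. Take $p\in G$ that is full on some $(c,S)$, has $S_1$
and $S_2$ as $c$-closed subsets of $S$, and forces $\dot y_1=\dot y_2$. Let
$\pi\in\Sym(\omega)$ fix $S_1\cap S_2$ pointwise, and let $r\le p,\pi p$
live on $(e,F)\supseteq(c,S\cup\pi S)$. Choose
$\pi_1,\dots,\pi_4\in\Sym(\omega)$ with
\begin{gather*}
\pi_1\res S_1=\mathrm{id},\qquad \pi_2\res S_2=\pi_1\res S_2,\qquad
\pi_3\res S_1=\pi_2\res S_1,\\
\pi_4\res S_2=\pi_3\res S_2,\qquad \pi_4\res S_1=\pi\res S_1,
\end{gather*}
and with all their remaining values on $S$ new, distinct and outside $F$.
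Any two of $r,\pi_1p,\dots,\pi_4p$ overlap in a copy of $S_1$, $S_2$ or
$S_1\cap S_2$, except that $\pi_1p$ and $\pi_4p$ overlap in
$S_1\cap\pi S_1$. That last set is $c$-closed in $r$, and $r$ extends both
conditions there. So Lemma~\ref{lemma:basic}(2) applies to every pair, and
the five conditions have a common extension. It forces
\[
\dot y_1=\pi_1\dot y_2=\pi_2\dot y_1=\pi_3\dot y_2=\pi_4\dot y_1
=\pi\dot y_1 .
\]
Thus the entries $(\pi\dot y_1,\pi p)$, with $\pi$ fixing $S_1\cap S_2$
pointwise, form a name for $\{y\}$ supported by $(c,S_1\cap S_2)$.

Now let $Y$ be Dedekind-finite and supported by $(c,S_0)$, and let $Y_T$ be
the set of its elements supported by $(c,T)$. In $V$, list as
$(\dot y_\alpha,s_\alpha)$ all pairs consisting of a name of rank below a
sufficiently large bound and an enumeration $s_\alpha$ of a finite $T$ such
that $(c,T)$ supports that name. The names
$\sq{\check\alpha,\pi\dot s_\alpha,\pi\dot y_\alpha}$, for
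$\pi\in\Sym(\omega)$, make up a name supported by $(c,\emptyset)$ for a
function $f$. An element of $Y$ lies in $Y_T$ exactly when it equals
$f(\alpha,s)$ for some $\alpha$ and some tuple $s$ from $T$. So the map
$T\mapsto Y_T$ is in $\NN$, and each $Y_T$ is well-orderable there, hence
finite. By Lemma~\ref{lemma:reduce} and the first paragraph, each $y\in Y$
has a least $T\in\Cl(c)$ with $y\in Y_T$. This defines a finite-to-one map
$Y\to\Fin(X)$ in $\NN$, as required.
\end{proof}

Since $\NN$ satisfies BPI, Lemma~\ref{lemma:count} applies in $\NN$.
Together with Lemmas \ref{lemma:clubs}(3) and \ref{lemma:onto}, it shows
that $\Phi_X$ induces an isomorphism $\ZZ^{\Fin(X)}/\cF\to\Delta^*$, under
which $\Delta$ corresponds to the functions $w^*$. Each $w^*$ is monotone,
so it is constant on a cone or tends to $+\infty$. Conversely, let $f$ tend
to $+\infty$ along $\cF$; we may assume $f\ge0$. Apply
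Lemma~\ref{lemma:clubs}(2) to
\[
\cA_T=\Bigl\{\,S : f(S)\ge\sum_{T'\subseteq T}f(T')\,\Bigr\}.
\]
Let $w$ vanish off the resulting club $\cC$, and define it on $\cC$ by
$w(S)=f(S)-\sum\setof{w(T)}{T\in\cC,\ T\subsetneq S}$. By induction
$0\le w(S)\le f(S)$, and $w^*=f$ on $\cC$. This proves part (1) of the
theorem.

\medskip\noindent\textit{The Boolean algebra.}
The \emph{derivative} $A'$ of a Boolean algebra $A$ is its quotient by the
ideal of elements that are the join of an atomic and an atomless element.
We use Tarski's classification \cite[\S5.5]{CK90}, applied in $V[G]$. If
$A'$ is trivial, the theory of $A$ is determined by the number of atoms (a
finite number, or infinitely many) and by whether there is a nonzero
atomless element. If $A'$ is nontrivial, the theory of $A$ is determined by
that of $A'$. All algebras with no trivial iterated derivative have the
same theory.

Work in $\NN$. For $\cA\subseteq\Fin(X)$ put
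$t(\cA)=\setof{a\in\Theta}{\cA\in\cU_a}$. Then $\cA$ is $\cF$-null exactly
when it is $\cD$-null and $t(\cA)=\emptyset$. For $a\in\Theta$ the set
$E_a$ is $\cD$-null, so it is an atom modulo $\cF$, and it lies below $\cA$
exactly when $a\in t(\cA)$.

Fix $n$ and an index $i\in I_{n+1}\setmin I_n$ belonging to a small set.
Let $Q$ be the set of $S$ that contain an even number of members of
$\bigcup_{p\in G}p(i)$. Each use of Lemma~\ref{lemma:dense} with $i\in c$
adds exactly one set at $i$. Using it once or twice, we see that $Q$ splits
every $\cD$-positive set in $\NN_n$ into two $\cD_{n+1}$-positive, hence
$\cD$-positive, parts. Moreover, if $\cA\in\NN_n$ is $\cD$-positive, then
so is
\[
\bigl((\cA\cap E_{t(Q)})\setmin Q\bigr)\ \cup\
\bigl((\cA\setmin E_{t(Q)})\cap Q\bigr),
\]
because $t(Q)\in\NN_0$. This subset of $\cA$ belongs to no $\cU_a$.

Consequently, modulo $\cF$, a set $\cA$ is atomless if and only if
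$t(\cA)=\emptyset$, and atomic if and only if it is $\cD$-null. If $\cA$ is
$\cD$-null then $t(\cA)$ is $D$-null, since every $\cU_a$ contains the
cones and the sets $\Cl(c)$. If $t(\cA)$ is $D$-null, then
$\cA\cap E_{t(\cA)}$ is atomic and the rest of $\cA$ is atomless. So $t$
induces an isomorphism from the derivative of $\Pow(\Fin(X))/\cF$ onto
$\Pow(\Theta)$ modulo the $D$-null sets.

We can now choose the parameters. Suppose first that $B'$ is trivial. Take
a coinfinite $\Theta$ with as many elements as $B$ has atoms, infinite if
there are infinitely many. If $B$ is atomic, let $D$ be improper. Otherwise
let $D$ be generated by $\omega\setmin\Theta$ and the cofinite sets.
Suppose next that $B'$ is nontrivial. Take $\Theta=\omega$. By
Lemma~\ref{lemma:ultra}, $\NN_0$ has a nonprincipal ultrafilter on $\omega$
with an invariant name. From it, Lemma~\ref{lemma:ershov} below defines a
filter $D$ with $\Pow(\omega)/D\equiv B'$, and $\Pow(\omega)$ is the same
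in $\NN_0$ and $\NN$.

In either case $\Pow(\Fin(X))/\cF\equiv B$. This is the algebra of
idempotents of $\Delta^*$, so $\Delta^*\equiv\ZZ[B]$ by
Lemma~\ref{lemma:fv}.
\end{proof}

Three things were left unproved: the existence of the admissible sets, the
existence of $D$, and Lemma~\ref{lemma:ultra}.

\begin{lemma}\label{lemma:admissible}
There is a family of compact subsets of $\Omega$ satisfying
\textup{($*$1)} and \textup{($*$2)}.
\end{lemma}

\begin{proof}
Any compact set can be moved into any $[t]$ by an element of $\Lambda$. For
$r\in\omega$, let $\bar r\in\Omega$ be the constant sequence with value
$r$. Put $K_0=\{\bar0\}$. Let $K_{r+1}$ consist of $\overline{r+1}$ and,
for each $k$, a $\Lambda$-image of $K_r$ inside
$[(\overline{r+1}\res k)^\frown0]$. Then $K_{r+1}$ is compact and contains
an increasing sequence of copies of $K_r$.

Call a compact set $K$ admissible if for each $z\in K$ there are $r$ and
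$\lambda\in\Lambda$ such that $\lambda\bar r=z$ and $K$ agrees with
$\lambda K_r$ on a neighborhood of $z$. By induction each $K_r$ is
admissible. The point $z$ determines $r$, and it determines $\lambda$ on a
neighborhood of $\bar r$. So two admissible sets agree near each common
point, and their intersection is relatively clopen in both. This gives
($*$1).

By compactness an admissible $C$ is a union of finitely many pieces
$C_1<\dots<C_l$, each having an image inside some $K_r$. We may use one $r$
for all the pieces. Send them into successive copies of $K_r$ in $K_{r+1}$
and glue. Then $C$ has an image in $K_{r+1}$, and so an increasing sequence
of images in $K_{r+2}$. In the situation of ($*$2), move $K_{r+2}$ into
$[t]$, and glue each of the resulting maps $C\to[t]$ to the identity on
$K$.
\end{proof}

The next lemma is Ershov's theorem (see \cite[\S6.3]{CK90}). We give a
proof because we need a version without choice.

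\begin{lemma}\label{lemma:ershov}
In ZF, let $U$ be a nonprincipal ultrafilter on $\omega$. Each complete
theory of nontrivial Boolean algebras has a model $\Pow(\omega)/D$, where
$D$ is definable from $U$ and contains the cofinite sets.
\end{lemma}

\begin{proof}
It is enough to find a filter $D$ on an explicitly countable set $I$. For
then $D\otimes U=\setof{A\subseteq I\times\omega}{\setof{i}{A_i\in U}\in D}$
contains the cofinite sets and has the same quotient. The theories with
trivial derivative are those of the finite algebras, $\Pow(\omega)$,
$\Pow(\omega)/\mathrm{fin}$, and their finite products.

Given $D$ on $I$, we produce an algebra with derivative $\Pow(I)/D$. For
$A\subseteq(I\times\omega)\times\omega$, let $s(A)$ be the set of $(i,k)$
whose section in $A$ is infinite, and $t(A)\subseteq s(A)$ the set of those
whose section is in $U$. Factor out the sets $A$ for which $t(A)=\emptyset$
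and $s(A)$ is $D\otimes U$-null. Each column $\{(i,k)\}\times\omega$
becomes an atom. An infinite section splits canonically into two infinite
halves by taking alternate elements, and at least one half is not in $U$.
Hence $A$ is atomless if and only if $t(A)=\emptyset$, and atomic if and
only if $s(A)$ is null. So $t$ identifies the derivative with
$\Pow(I\times\omega)/(D\otimes U)\cong\Pow(I)/D$.

Iteration yields every theory with a trivial iterated derivative. For the
remaining theory, take the product of the algebras obtained from the
two-element algebra in $0,1,2,\dots$ steps, realized on the disjoint union
of their index sets.
\end{proof}

For Lemma~\ref{lemma:ultra} we use the following theorem of Hubi\v cka and
Ne\v set\v ril (\cite[Theorem 2.19]{HN19}; we follow the formulation in
\cite[Theorem 2.1]{EHN21}). Consider finite linearly ordered structures in
a language with relations and set-valued functions, where substructures
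must be closed under the functions. For any two such structures
$\mathbf A_0$ and $\mathbf A$ there is a third, $\mathbf C$, such that
every $2$-coloring of the copies of $\mathbf A_0$ in $\mathbf C$ is
constant on those inside some copy of $\mathbf A$. By iteration, one
$\mathbf C$ serves simultaneously for all substructures $\mathbf A_0$ of
$\mathbf A$.

\begin{lemma}\label{lemma:ramsey}
In $\PP_n$, let $p^*$ be full on $(c,S)$ and let $H=\fix(c,S)$. Let
$p\le p^*$ be full on $(d,T)\supseteq(c,S)$, with pairwise incomparable
strings on $T$. Let $\Psi\subseteq H$ be finite and nonempty, and let
$q\le gp$ for all $g\in\Psi$. Then there is a finite $\Xi\subseteq H$ such
that:
\begin{enumerate}
\item[(1)] the conditions $\xi q$, $\xi\in\Xi$, are pairwise compatible;
\item[(2)] if $\chi\colon\Xi\Psi\to2$ gives the same color to elements that
agree on $(d,T)$, then for some $\xi\in\Xi$ the color $\chi(\xi g)$,
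$g\in\Psi$, depends only on $\sq{q(gx):x\in T\setmin S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ live on a pair $(e,F)$ containing all the pairs $(gd,gT)$,
$g\in\Psi$. A \emph{block} is a set $\{j\}\times[t]$ with $t\in\QQ^m$. Here
$m$ is so large that $\Psi$ lies in
$H^m=H\cap(\Sym(\omega)\times\Gamma_n^m)$, no block meets both $c$ and
$e\setmin c$, and no block meets both $gd$ and $e\setmin gd$ for any
$g\in\Psi$. The group $\Gamma_n^m$ permutes the blocks. Two of its elements
that send a block to the same block agree on it pointwise.

There is a $\Gamma_n^m$-invariant linear order of the blocks, defined stage
by stage as follows. Suppose the blocks of stages below $k$ are ordered.
Within its orbit, a rule $j\in J_k$ is determined by the finite set of
blocks meeting $b_j$. Indeed, a group element preserving this ordered set
fixes $b_j$ pointwise and hence fixes $j$. Order the orbits arbitrarily,
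order each orbit lexicographically by these finite sets, and order the
blocks $\{j\}\times[t]$ first by $j$ and then by $t$.

\smallskip\noindent\textit{A finite structure.}
Let $A$ consist of the points of $F\setmin S$ and the blocks meeting
$e\setmin c$. Order $A$ by putting the points first, sorted by their
strings in $q$ with ties broken arbitrarily, and then the blocks. For
$W\subseteq A$, let $F_W$ be $S$ together with the points in $W$, let $e_W$
be $c$ together with the part of $e$ in the blocks of $W$, and put
$q_W=q\res(e_W,F_W)$. Call $W$ \emph{closed} if $W=A$, or if $e_W$ is small
and $F_W$ is $e_W$-closed in $q$. The empty set is closed, and so is the
intersection of two closed sets.

For closed sets write $W\approx W'$ if some element of $H^m$ maps $W$
increasingly onto $W'$, maps $e_W$ onto $e_{W'}$, and maps $q_W$ to
$q_{W'}$. Such a \emph{witness} sends closed subsets of $W$ to equivalent
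closed subsets of $W'$. Make $A$ into a structure $\mathbf A$ by adding
functions that send each tuple of length at most $|A|$ to the least closed
set containing it. For each $\approx$-class of nonempty sets, add a
relation holding of the increasing enumerations of its members. The
substructures are then the closed sets, and isomorphism between them is
$\approx$.

Take $\mathbf C$ from the theorem above, and let $h,h'$ range over the
embeddings $\mathbf A\to\mathbf C$. The intersection $hA\cap h'A$ is a
substructure. So it equals $hW=h'W'$ for closed sets $W\approx W'$, and a
witness $g_{hh'}$ agrees on $W$ with $h'^{-1}h$.

\smallskip\noindent\textit{Realizing the embeddings.}
We find $\xi_h\in H^m$ such that, for $v,v'\in A$,
\[
\xi_hv=\xi_{h'}v'\quad\text{if and only if}\quad hv=h'v'. \tag{$\dagger$}
\]
The witnesses show that $hv=h'v'$ can hold only for two points or for two
blocks of the same stage. For points, inject their images in $\mathbf C$
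into $\omega\setmin S$, and let $\xi_h$ follow $h$ and then this injection.

Suppose the $\xi_h$ are defined on $I_k$, fix $c\cap I_k$ pointwise, and
satisfy ($\dagger$) below stage $k$. For a block $v=\{j\}\times[t]\in A$ of
stage $k$, define the \emph{position} of $hv$ to be $(\xi_hj,O)$. Here $O$
is the open interval containing $t$ that is cut out of $\QQ^m$ by the
finite projection of $c[j]$. To see that this is well defined, let
$hv=h'v'$ with $v'=\{j'\}\times[t']$, and let $W$ and $g=g_{hh'}$ be as
above. Since $e_W$ is small, every block meeting $b_j$ either meets $c$ or
belongs to $W$. By induction $\xi_h$ and $\xi_{h'}g$ agree on these blocks,
so $\xi_hj=\xi_{h'}gj=\xi_{h'}j'$. If $j$ occurs in $c$, then $j=j'$ and
the component of $g$ at $j$ preserves $O$. Otherwise both intervals are
$\QQ^m$.

For each position $(j^*,O)$, choose an increasing map $\iota$ from the
vertices of $\mathbf C$ with that position into $O$. For fixed $h$ and $j$,
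the map $t\mapsto\iota h(\{j\}\times[t])$, together with the identity on
the projection of $c[j]$, is a finite increasing map. Extend it to an
element of $\Lambda^m$ and use that as the component of $\xi_h$ at $j$.
Then ($\dagger$) holds at stage $k$. Let $\Xi$ be the set of all $\xi_h$.

\smallskip
For (1), take $h\ne h'$ and $W,W'$ as above; note that $W\ne A$. By
($\dagger$), the pairs $\xi_h(e,F)$ and $\xi_{h'}(e,F)$ intersect in
$\xi_h(e_W,F_W)$, and $\xi_h$ agrees with $\xi_{h'}g_{hh'}$ on $(e_W,F_W)$.
So $\xi_hq_W=\xi_{h'}q_{W'}$, and Lemma~\ref{lemma:basic}(2) applies.

For (2), each $g\in\Psi$ gives a closed set $W_g$ with
$(e_{W_g},F_{W_g})=(gd,gT)$. Give $hW_g$ the color $\chi(\xi_hg)$. This is
well defined. Indeed, if $hW_g=h'W_{g'}$, then $\xi_hW_g=\xi_{h'}W_{g'}$.
The maps $\xi_hg$ and $\xi_{h'}g'$ then agree on $d$ because they preserve
the order of blocks. They agree on $T$ because they send $p$ to compatible
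conditions and the strings of $p$ are incomparable. Color the other
substructures arbitrarily, and take $h$ such that isomorphic substructures
of $\mathbf A$ have images of the same color. If $q(gx)=q(g'x)$ for all
$x\in T\setmin S$, then $g'g^{-1}$ witnesses $W_g\approx W_{g'}$. So
$\xi_h$ is as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:ultra}]
Let $H=\fix(c,S)$. Consider the $H$-invariant sets $\Sigma$ of entries
$(\dot b,p)$, with $\dot b$ in the domain of the name of the algebra, such
that $p^*$ forces $\Sigma$ to be a subset of the algebra with the finite
intersection property. Zorn's lemma gives a maximal such $\Sigma$. We show
that $p^*$ forces it to be an ultrafilter.

If not, some $p\le p^*$ forces that $\dot b_0,\dot b_1$ are complementary
elements, neither of them in $\Sigma$. We may assume that $p$ is full on a
pair $(d,T)\supseteq(c,S)$ supporting both names, that $T_0=T\setmin S$ is
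nonempty, and that the strings of $p$ on $T$ are distinct and of equal
length. A \emph{tuple of level $k$} is a map $\sigma$ that assigns to each
$x\in T_0$ a string of length $k$ extending $p(x)$. Let $p_\sigma$ be $p$
with these strings.

By maximality, we cannot add the $H$-orbit of
$(\dot b_\varepsilon,p_\sigma)$ to $\Sigma$, for any $\sigma$ and any
$\varepsilon<2$. So there are a finite nonempty
$\Psi_{\sigma\varepsilon}\subseteq H$ and a condition
$q_{\sigma\varepsilon}$, below $gp_\sigma$ for all
$g\in\Psi_{\sigma\varepsilon}$, which forces that
\[
\Sigma\cup\setof{g\dot b_\varepsilon}{g\in\Psi_{\sigma\varepsilon}}
\text{ lacks the finite intersection property.} \tag{$\ddagger$}
\]
The same holds if we first lengthen the strings of $p_\sigma$ on $S$.
Treating the countably many $(\sigma,\varepsilon)$ in turn, we may
therefore assume that all the $q_{\sigma\varepsilon}$ have comparable
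strings on $S$. Let $\ell(k)\ge k$ bound the lengths of their strings for
$\sigma$ of level $k$.

Call a product $\prod_{x\in T_0}Z_x$ of finite sets of strings
\emph{$\ell$-dense above $\sigma$} if each string of length $\ell$
extending $\sigma(x)$ has an extension in $Z_x$. The Halpern--L\"auchli
theorem \cite{HLa66} says that, for any $2$-coloring of the product of the
trees above the $p(x)$, there is $k$ such that for every $\ell\ge k$ some
monochromatic product is $\ell$-dense above some tuple of level $k$. It
follows that there is $M$ with this property:
\begin{quote}
for every $2$-coloring of the tuples of level $M$, some monochromatic
product is $\ell(k)$-dense above a tuple of some level $k$ with
$\ell(k)\le M$.
\end{quote}
Otherwise take a counterexample for each $M$, extend it to shorter strings
by padding with zeros, and pass to an ultrafilter limit of these colorings.
The finite product that the theorem gives for the limit, with
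$\ell=\ell(k)$, would after padding contradict one of the counterexamples.

Consider each $\sigma$ of a level $k$ with $\ell(k)\le M$, each
$\varepsilon$, and each way of lengthening to $M$ the strings of
$q_{\sigma\varepsilon}$ at the points $gx$, where
$g\in\Psi_{\sigma\varepsilon}$ and $x\in T_0$. This gives finitely many
conditions. By Lemma~\ref{lemma:basic}(3) we can move them by elements
$u\in H$ so that any two overlap only in $(c,S)$. The moved conditions are
pairwise compatible. Let $q$ be their union, let $\Psi$ be the set of the
corresponding elements $ug$, and take $\Xi$ from Lemma~\ref{lemma:ramsey}.

Let $G$ be a generic filter containing all $\xi q$, $\xi\in\Xi$. In $V[G]$,
extend $\Sigma^G$ to an ultrafilter $\mathcal V$. For $g\in\Xi\Psi$, let
$\chi(g)$ be the $\varepsilon$ with $(g\dot b_\varepsilon)^G\in\mathcal V$.
Lemma~\ref{lemma:ramsey}(2) gives $\xi\in\Xi$ and a coloring of the tuples
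of level $M$ that computes $\chi(\xi g)$ from $\sq{q(gx):x\in T_0}$. Take a
product $\prod Z_x$ of one color $\varepsilon$ that is $\ell(k)$-dense
above a tuple $\sigma$ of level $k$, with $\ell(k)\le M$.

For $g\in\Psi_{\sigma\varepsilon}$, the string $q_{\sigma\varepsilon}(gx)$
extends $\sigma(x)$, and so the point $gx$ determines $x$. Hence one of our
lengthenings puts each of these strings into the corresponding $Z_x$. If
$u$ is the element that moved this lengthening, then
$(\xi ug\dot b_\varepsilon)^G\in\mathcal V$ for all
$g\in\Psi_{\sigma\varepsilon}$. But $\xi uq_{\sigma\varepsilon}\in G$ and
$\xi u\Sigma=\Sigma$, so this contradicts ($\ddagger$).
\end{proof}

The proof of Theorem~\ref{theorem:main} is now complete. We record the
consequences stated in the Introduction.

\begin{corollary}\label{cor:laws}
For a sentence $\sigma$ in the language of rings, the following are
equivalent.
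\begin{enumerate}
\setlength{\itemsep}{0ex}
\item[(1)] ZF $+$ \Cfin\ proves $\Delta^*\models\sigma$.
\item[(2)] ZF $+$ BPI $+$ ``there is an infinite Dedekind-finite set of
reals'' proves $\Delta^*\models\sigma$.
\item[(3)] ZF proves that $\ZZ[B]\models\sigma$ for every nontrivial
Boolean algebra $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:fv} and the completeness theorem, the assertion in (3)
says that $\sigma'$ is derivable from the axioms for nontrivial Boolean
algebras. So (3) implies (1), by Lemma~\ref{lemma:fv} again (with
reflection, if the idempotents form a proper class). Clearly (1) implies
(2). If (2) holds, Theorem~\ref{theorem:main} shows that ZFC proves the
assertion in (3). That assertion is arithmetical, so ZF proves it too.
\end{proof}

\begin{corollary}\label{cor:arith}
If ZF is consistent, then so is ZF $+$ BPI $+$ ``there is an infinite
Dedekind-finite set of reals'' $+$ ``$(\Delta,+,\cdot,\le)$ is a proper
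elementary extension of $(\omega,+,\cdot,\le)$.''
\end{corollary}

\begin{proof}
Let $B$ have two elements. Then $\cF$ is an ultrafilter and
$\Delta\cong\omega^{\Fin(X)}/\cF$. \L o\'s's theorem holds for this
ultrapower in ZF, since witnesses in $\omega$ can be chosen least. The
extension is proper because $|X|\in\Delta$.
\end{proof}

\section{Partial choice is not enough}\label{partial}

One may ask whether \Cfin\ can be weakened to partial choice in
Corollary~\ref{cor:laws}. Let PC say that every infinite family of nonempty
finite sets has an infinite subfamily with a choice function. This implies
each of the partial choice principles for countable families of
$n$-element sets considered in \cite{HS13}. Every ring $\ZZ[B]$ satisfies
$\forall a\,\exists b\ (a^2-a=2b)$. We show by an elementary count that PC
does not yield even this law for $\Delta^*$. For the theory of $\Delta$
without choice for finite sets, see Ellentuck \cite{El69}.

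Take the basic Fraenkel model, with its Dedekind-finite set $A$ of atoms.
PC holds there (see \cite[\S5]{HPS21}). Suppose that $Y$ and $Z$ are
Dedekind-finite and that there is a bijection
\[
(A\times A)\sqcup(2\times Z)\longrightarrow A\sqcup(2\times Y).
\]
Let a set $E$ of $k$ atoms support $Y$, $Z$ and the bijection, and pick
distinct atoms $x,y\notin E$. Let $H_0$ be the pointwise stabilizer of
$E\cup\{x,y\}$, and let $H_1$ be generated by $H_0$ and the transposition
of $x$ and $y$. The fixed points of $H_l$ in $Y$ and in $Z$ form
well-orderable sets, so they are finite in number. Let $\delta_l$ be the
number in $Y$ minus the number in $Z$. Counting fixed points on both sides
of the bijection gives $\delta_0=\binom{k+2}{2}$ and
$\delta_1=\binom{k}{2}$, which differ by $2k+1$. On the other hand, the
transposition acts as an involution on the fixed points of $H_0$, and it
fixes exactly those that are fixed by $H_1$. So $\delta_0-\delta_1$ is
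even, a contradiction.

Thus $|A|^2-|A|$ is not divisible by $2$ in $\Delta^*$. Apart from the
parameter $A$, this statement quantifies only over Dedekind-finite sets and
their finitely iterated power sets. So does PC, since it holds trivially
for a family whose union is Dedekind-infinite. Both statements are
therefore injectively boundable. Pincus's transfer theorem \cite{Pi72} (see
\cite[Note 103]{HR98}) says that a conjunction of injectively boundable
statements that holds in a permutation model is consistent with ZF. Hence
ZF $+$ PC does not prove that $\Delta^*$ has the theory of a Boolean power
of $\ZZ$.

\end{document}
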